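\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Existence and uniqueness for a parabolic/Hamilton-Jacobi system of dislocation densities with arbitrary measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
\noindent{\small We consider the one-dimensional Groma-Csikor-Zaiser model without applied stress. Its integrated form couples $\rho_t=\rho_{xx}$ with the singular Hamilton-Jacobi equation $\kappa_t\kappa_x=\rho_t\rho_x$. Ibrahim proved existence and uniqueness when $\rho^0$ is smooth with compact support and the two dislocation densities are bounded above and away from zero. We remove all these assumptions. The initial densities may be any non-negative Radon measures on $\R$, and no growth condition is imposed on $\kappa$ or on the solution $\rho$ of the heat equation. The proof rests on a local comparison principle whose constants depend neither on $\rho$ nor on the data. We also show that only the singular part common to both densities can survive, and that bounded densities may become unbounded instantly. For bounded initial densities we find the optimal modulus of continuity of $\kappa$, with its leading constant.}

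\medskip
\centerline{\small\bf R\'esum\'e}
\noindent{\small Nous d\'emontrons que le mod\`ele unidimensionnel de Groma-Csikor-Zaiser sans contrainte appliqu\'ee est bien pos\'e pour des mesures de Radon positives arbitraires, une fois donn\'ee la solution de l'\'equation de la chaleur, sans condition \`a l'infini. La preuve repose sur un principe de comparaison local. Pour des densit\'es initiales born\'ees, nous obtenons le module de continuit\'e optimal.}

\medskip
\noindent{\small{\bf AMS Classification:} 35F21, 49L25, 35L65, 35R06, 74H20, 74H25.}\\
{\small{\bf Key words:} dislocation densities, discontinuous viscosity solutions, measure data, comparison principle, modulus of continuity.}

\section{Introduction}

\subsection{Physical motivation}

Metals deform plastically through the motion of line defects called dislocations. Groma, Csikor and Zaiser \cite{GCZ} describe a family of parallel dislocations by two densities $\theta^+,\theta^-\ge0$, one for each sign of the Burgers vector. When these depend on one space variable and no stress is applied, the model becomes
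\begin{equation}\label{gcz}
\theta^\pm_t=\pm\left(\theta^\pm\,\frac{(\theta^+-\theta^-)_x}{\theta^++\theta^-}\right)_x\quad\mbox{in}\quad Q_T=\R\times(0,T),
\end{equation}
where $0<T\le\infty$. Suitable primitives $\rho$ of $\theta^+-\theta^-$ and $\kappa$ of $\theta^++\theta^-$ solve
\begin{equation}\label{hj}
\left\{\begin{aligned}
&\kappa_t\kappa_x=\rho_t\rho_x&&\mbox{in }Q_T,\\
&\kappa(\cdot,0)=\kappa^0&&\mbox{in }\R,
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{heat}
\left\{\begin{aligned}
&\rho_t=\rho_{xx}&&\mbox{in }Q_T,\\
&\rho(\cdot,0)=\rho^0&&\mbox{in }\R.
\end{aligned}\right.
\end{equation}
The initial densities $\theta_0^\pm=\frac12(\kappa^0_x\pm\rho^0_x)$ are non-negative exactly when
\begin{equation}\label{cond}
\kappa^0_x\ge|\rho^0_x|.
\end{equation}

The closest earlier work is that of Ibrahim \cite{I}. His main result \cite[Theorem 1.2]{I} assumes
\begin{equation}\label{old}
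\rho^0\in C_0^\infty(\R),\qquad\kappa^0\in Lip(\R),\qquad\kappa^0_x\ge\sqrt{(\rho^0_x)^2+\eps^2}\quad\mbox{for some }\eps>0.
\end{equation}
It gives a Lipschitz viscosity solution of (\ref{hj}), and uniqueness in the class $\kappa_x\ge\sqrt{\rho_x^2+\eps^2}$. The last condition in (\ref{old}) reads $4\theta_0^+\theta_0^-\ge\eps^2$. It excludes finite total mass, as well as any zone where one of the two signs is missing. For $\eps=0$, only existence is obtained \cite[Theorem 1.6]{I}.

Later work concerns a bounded channel under an applied stress. Ibrahim, Jazar and Monneau proved well-posedness of a parabolic regularization \cite{IJM1} (see also \cite{I2}), and deduced existence of continuous solutions for smooth data \cite{IJM2}. In these papers and in the survey \cite{EIM}, uniqueness for the unregularized system is stated only for zero stress and $\eps>0$.

Concentrated densities lead to discontinuous viscosity solutions. These need not be unique when the Hamiltonian is non-convex and depends on $(x,t)$, see \cite{BSS}. Bertsch, Smarrazzo, Terracina and Tesei \cite{BSTT} proved uniqueness for data with finitely many jumps and a bounded Lipschitz Hamiltonian $H(p)$. The Hamiltonian $-\rho_t\rho_x/p$ of (\ref{hj}) is singular, and it passes from convex to concave as $(x,t)$ varies, so their result does not apply.

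\subsection{Main results}

Throughout the paper, $\theta_0^+$ and $\theta_0^-$ are arbitrary non-negative Radon measures on $\R$. Equivalently, $\rho^0,\kappa^0\in BV_{loc}(\R)$ are right-continuous and (\ref{cond}) holds between measures.

By a solution of (\ref{heat}) we mean any smooth solution of the heat equation in $Q_T$ with $\rho(\cdot,t)\to\rho^0$ in $L^1_{loc}(\R)$ as $t\to0$. The basic example is $\rho=\Gamma_t*\rho^0$, where $\Gamma_t$ is the heat kernel. It is defined when $\int e^{-x^2/4t}\,d|\rho^0_x|<\infty$ for all $t<T$.

Viscosity solutions of (\ref{hj}) may be discontinuous (Definition \ref{defvisc}). We call them \emph{admissible} if $\kappa_x\ge|\rho_x|$ and $|\kappa_t|\le|\rho_t|$ in the following sense:
\begin{align}
\kappa(y,t)-\kappa(x,t)&\ge\int_x^y|\rho_x(z,t)|\,dz&&\mbox{for }x<y,\ 0<t<T,\tag{A1}\\
|\kappa(x,t)-\kappa(x,s)|&\le\int_s^t|\rho_t(x,\tau)|\,d\tau&&\mbox{for }x\in\R,\ 0<s<t<T.\tag{A2}
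\end{align}
Condition (A1) says that $\theta^\pm\ge0$, and (A2) follows formally from (A1) and the equation. Solutions satisfying (A1) are normalized to be right-continuous in $x$.

\begin{theorem}{\bf(Existence, uniqueness and stability)}\label{main}\\
Assume (\ref{cond}), and let $\rho$ be any solution of (\ref{heat}).
\begin{itemize}
\item[(i)] Problem (\ref{hj}) has exactly one admissible viscosity solution $\kappa$.
\item[(ii)] If $\rho(\cdot,t)$ is non-constant for every $t\in(0,T)$, then $\kappa$ is the only viscosity solution satisfying (A1). This applies to $\rho=\Gamma_t*\rho^0$ whenever $\rho^0$ is non-constant.
\item[(iii)] Let $(\rho_n,\kappa_n)$ be solutions as in (i), with data $(\rho_n^0,\kappa_n^0)\to(\rho^0,\kappa^0)$ in $L^1_{loc}(\R)$. If $\rho_n\to\rho$ in $L^1_{loc}(\R\times[0,T))$, then $\kappa_n\to\kappa$ at every continuity point of $\kappa$ in $Q_T$.
\end{itemize}
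\end{theorem}

The characteristic speed $\rho_t\rho_x/\kappa_x^2$ admits no a priori bound, so the usual cones of dependence are not available. The next result replaces them: distant data can only shift the graph of $\kappa$ horizontally, by an amount independent of $\rho$ and of these data.

\begin{theorem}{\bf(Local comparison principle)}\label{local}\\
Let $\kappa_1,\kappa_2$ be admissible viscosity solutions of (\ref{hj}) for the same $\rho$, with $\kappa_1^0\le\kappa_2^0$ on a bounded interval $(a,b)$. Let $\psi\in C^1([a,b]\times[0,T))$ be positive for $a<x<b$ and zero for $x=a,b$, and set
\begin{equation}\label{sigma}
\sigma(t)=\int_0^t\!\!\int_a^b\big(2\psi\psi_t+\psi_x^2\big)^+dx\,ds.
\end{equation}
Then, for $a\le x<y\le b$ and $0<t<T$,
\begin{equation}\label{shift}
\int_x^y\psi(z,t)^2\,dz>\sigma(t)\quad\Longrightarrow\quad\kappa_1(x,t)\le\kappa_2(y,t).
\end{equation}
In particular, $\kappa_1^0\le\kappa_2^0$ on $\R$ implies $\kappa_1\le\kappa_2$ in $Q_T$.
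\end{theorem}

We write $\nu_{ac}$ and $\nu_s$ for the absolutely continuous and singular parts of a measure $\nu$.

\begin{corollary}{\bf(Solution of problem (\ref{gcz}))}\label{cor}\\
Let $\kappa$ be given by Theorem \ref{main}. The measures $\theta^\pm(t)=\frac12(\kappa_x\pm\rho_x)(\cdot,t)$ are non-negative, vaguely continuous in $t\in[0,T)$, and equal to $\theta_0^\pm$ at $t=0$. They solve (\ref{gcz}) in the sense of distributions, with the fraction $\theta^\pm/(\theta^++\theta^-)$ computed from $\theta^\pm_{ac}$ and $0/0=0$.
\end{corollary}

\begin{theorem}{\bf(Regularity of the solution)}\label{reg}\\
Let $\kappa$ be given by Theorem \ref{main}.
\begin{itemize}
\item[(i)] For $t>0$ we have $\theta^+_s(t)=\theta^-_s(t)\le\min(\theta_0^+,\theta_0^-)$. If $\kappa^0$ is continuous, then $\kappa\in C(\R\times[0,T))$.
\item[(ii)] Let $\kappa^0$ be $L$-Lipschitz and $\rho=\Gamma_t*\rho^0$. Then, for all $r>0$,
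\begin{equation}\label{loglip}
0\le\kappa(x+r,t)-\kappa(x,t)\le Lr\left(4+\sqrt{\frac2\pi\log^+\frac t{r^2}}\right).
\end{equation}
If $\int_0^t\|\rho_{xx}(\cdot,s)\|_\infty^2\,ds<\infty$, then $\kappa(\cdot,t)$ is Lipschitz and
\begin{equation}\label{lip}
\kappa_x^2\le\rho_x^2+L^2+2\int_0^t\|\rho_{xx}(\cdot,s)\|_\infty^2\,ds.
\end{equation}
\item[(iii)] For $\kappa^0(x)=x$, $\rho^0(x)=|x|$ and $\rho=\Gamma_t*\rho^0$, we have for every $t>0$
$$\kappa(r,t)-\kappa(0,t)\sim r\sqrt{\frac2\pi\log\frac t{r^2}}\quad\mbox{as }r\to0^+.$$
\end{itemize}
\end{theorem}

By (i), mutually singular initial densities become locally integrable functions at once. Equality holds in (i) for $\theta_0^+=\alpha\delta_0$ and $\theta_0^-=\beta\delta_0$ with $\alpha\ge\beta$, where $\theta^+=(\alpha-\beta)\Gamma_t+\beta\delta_0$ and $\theta^-=\beta\delta_0$. By (iii), the constant $2/\pi$ in (\ref{loglip}) is optimal, and the Lipschitz class of \cite{I} is too small even for bounded initial densities.

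Under additional assumptions on the data, both gradient constraints can be dropped.

\begin{theorem}{\bf(Uniqueness without gradient constraints)}\label{free}\\
Assume (\ref{cond}), with $\kappa^0$ continuous, $|\rho^0_x|(\R)<\infty$ and $\rho=\Gamma_t*\rho^0$. Then the admissible solution is the only viscosity solution $\kappa\in C(\R\times[0,T))$ of (\ref{hj}) such that
\begin{equation}\label{infty}
\lim_{x\to\pm\infty}\kappa(x,t)=\kappa^0(\pm\infty)\in[-\infty,+\infty],\quad\mbox{locally uniformly in }t\in[0,T).
\end{equation}
\end{theorem}

\begin{rem}
Under (\ref{old}), the solution of \cite{I} is admissible, and every uniformly continuous solution satisfies (\ref{infty}). So that solution is unique among all uniformly continuous viscosity solutions.
\end{rem}

\begin{rem}
Take $\rho\equiv0$ and $\kappa^0(x)=\tanh x$. Besides $\kappa^0$ itself, the function $\min(\tanh x,1-t)$ is a viscosity solution satisfying (A1). It is a super-solution as the minimum of two solutions, and a sub-solution because it is non-decreasing in $x$ and non-increasing in $t$. Hence neither the hypothesis of Theorem \ref{main}(ii) nor condition (\ref{infty}) can be omitted.
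\end{rem}

The fact that $\sqrt{\rho_x^2+\eps^2}$ is a sub-solution of the conservation law for $\kappa_x$ is due to Ibrahim \cite{I}, and a time-dependent $\eps$ is used in \cite{IJM1}. We replace $\eps$ by $\lambda\psi(x,t)^2$, integrate between two points, and take an envelope in $\lambda$. This produces a test function for the doubling of variables that keeps the two points apart, which is why jumps cause no difficulty. The error due to the cut-off $\psi$ is linear in $\lambda$ and independent of $\rho$, so the envelope absorbs it. The argument uses that $\rho$ does not depend on $\kappa$, and we do not treat an applied stress.

\subsection{Organization of the paper}

Section \ref{sec2} collects definitions and tools. In Section \ref{sec3} we solve an approximate problem and obtain existence. Theorems \ref{main} and \ref{local} and Corollary \ref{cor} are proved in Section \ref{sec4}, Theorem \ref{reg} in Section \ref{sec5}, and Theorem \ref{free} in Section \ref{sec6}. The appendix proves two lemmas on viscosity solutions.

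\section{Notations and Preliminaries}\label{sec2}

From now on we write
$$\mu=\rho^0_x,\qquad u=\rho_x,\qquad g=\rho_t\rho_x=uu_x.$$
Thus $u_t=u_{xx}$ and $\rho_t=u_x$. Vague convergence of measures means convergence against continuous functions with compact support.

\subsection{Viscosity solution: definition and properties}

\begin{definition}{\bf(Discontinuous viscosity solution, \cite{Ish})}\label{defvisc}\\
A locally bounded upper (resp. lower) semicontinuous function $k$ is a viscosity sub-solution (resp. super-solution) if $\phi_t\phi_x\le g$ (resp. $\ge g$) at every local maximum (resp. minimum) point of $k-\phi$, for all $\phi\in C^1$.

A locally bounded function $\kappa$ is a viscosity solution if its upper semicontinuous envelope $\kappa^*$ is a sub-solution and its lower semicontinuous envelope $\kappa_*$ is a super-solution. It solves (\ref{hj}) if moreover $\kappa(x,t)\to\kappa^0(x)$ as $t\to0$ at every continuity point $x$ of $\kappa^0$.
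\end{definition}

We call a sub-solution $k_1$, or a super-solution $k_2$, \emph{admissible} if it satisfies (A1) and, respectively,
\begin{equation}\label{onesided}
k_1(x,t)-k_1(x,s)\le\int_s^t|u_x(x,\tau)|\,d\tau,\qquad k_2(x,t)-k_2(x,s)\ge-\int_s^t|u_x(x,\tau)|\,d\tau
\end{equation}
for $s<t$. Property (A1) passes from $\kappa$ to $\kappa^*$ and $\kappa_*$. For an admissible solution we have $\kappa^*=\kappa$ and $\kappa_*(x,t)=\kappa(x^-,t)$, and both are admissible. The reflection
\begin{equation}\label{refl}
(\rho(x,t),k(x,t))\mapsto(\rho(-x,t),-k(-x,t))
\end{equation}
preserves (A1) and admissibility, and exchanges sub- and super-solutions. The next two lemmas are proved in the appendix.

\begin{lemma}{\bf(Bound on the time derivative)}\label{flux}\\
If $\rho(\cdot,t)$ is non-constant for every $t$, then every sub- or super-solution satisfying (A1) is admissible.
\end{lemma}

\begin{lemma}{\bf(Doubling of variables)}\label{doubling}\\
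Let $k_1$ be a sub-solution, $k_2$ a super-solution and $\Phi\in C^1$. Suppose that $k_1(x,t)-k_2(y,t)-\Phi(x,y,t)$ has a local maximum at $(x,y,t)$. Then $\Phi_t\le q_1-q_2$ at this point, for any of the following choices:
\begin{align*}
q_1&=g(x,t)/\Phi_x\ \mbox{ if }\Phi_x>0,&\mbox{or}\qquad q_1&=|u_x(x,t)|\ \mbox{ if $k_1$ is admissible};\\
q_2&=g(y,t)/(-\Phi_y)\ \mbox{ if }\Phi_y<0,&\mbox{or}\qquad q_2&=-|u_x(y,t)|\ \mbox{ if $k_2$ is admissible}.
\end{align*}
\end{lemma}

\begin{lemma}{\bf(Compactness)}\label{compact}\\
Let $\rho_n\to\rho$ in $C^1_{loc}(Q_T)$. Let $\kappa_n$ be locally uniformly bounded admissible viscosity solutions, associated with $\rho_n$, on open rectangles exhausting $Q_T$. Then there are a subsequence and an admissible viscosity solution $\kappa$ in $Q_T$ such that $\kappa_n(x,t)\to\kappa(x,t)$ whenever $\kappa(\cdot,t)$ is continuous at $x$. In particular $\partial_x\kappa_n(\cdot,t)\to\kappa_x(\cdot,t)$ vaguely for every $t$.
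\end{lemma}

\pf{Proof.} By (A2) and a diagonal argument, a subsequence of $\kappa_n(x,\cdot)$ converges locally uniformly for every rational $x$. Set
$$\kappa(x,t)=\inf\Big\{\lim_n\kappa_n(x',t):\ x'\in\mathbb Q,\ x'>x\Big\}.$$
This function is right-continuous in $x$ and satisfies (A1) and (A2). By monotonicity in $x$, the upper and lower half-relaxed limits of $\kappa_n$ are $\kappa(x,t)$ and $\kappa(x^-,t)$. They are a sub- and a super-solution by the stability theorem of Barles and Perthame \cite{BP}, \cite[Section 6]{CIL}.\fin

\subsection{Entropy-viscosity relation}

The following classical facts go back to \cite{CL,Kr,CFN}. They are presented in this form in \cite[Section 2 and Lemma 3.3]{I}.

\begin{proposition}{\bf(Regular Hamiltonians)}\label{classical}\\
Let $\gamma\in C^\infty(\R\times[t_0,t_1])$ and $f\in C^\infty(\R)$ be bounded together with all their derivatives, and let $k^0\in Lip(\R)$. Then the problem $k_t=\gamma f(k_x)$, $k(\cdot,t_0)=k^0$, has a Lipschitz viscosity solution. Its derivative $k_x$ is the Kru\v zkov entropy solution of $v_t=(\gamma f(v))_x$. If $G\in W^{1,\infty}$ satisfies $G_t\le(\gamma f(G))_x$ and $G(\cdot,t_0)\le k^0_x$ a.e., then $G\le k_x$ a.e.
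\end{proposition}

For constant $h$, the next computation is contained in \cite[Lemma 3.4]{I}.

\begin{lemma}\label{identity}
Let $h(x,t)>0$ be of class $C^1$ and $G=\sqrt{u^2+h^2}$. Then
\begin{equation}\label{id}
G_t-\Big(\frac gG\Big)_x=\frac{h^2}G\left(\frac{h_t}h+\frac uG\,\frac{u_x}G\,\frac{h_x}h-\frac{u_x^2}{G^2}\right)\le\left(h_t+\frac{h_x^2}{4h}\right)^+.
\end{equation}
\end{lemma}

\pf{Proof.} The equality follows from
$$G_t=\frac{uu_{xx}+hh_t}G,\qquad\Big(\frac gG\Big)_x=\frac{u_x^2+uu_{xx}}G-\frac{uu_x(uu_x+hh_x)}{G^3}.$$
Since $|u|\le G$, Young's inequality bounds the bracket in (\ref{id}) by $h_t/h+h_x^2/(4h^2)$. We conclude with $h\le G$.\fin

\subsection{The heat equation}

We use the interior estimates for the heat equation and the analyticity of its solutions in $x$, see \cite{Ev}.

\begin{lemma}{\bf(Behavior near $t=0$)}\label{heatlem}\\
As $t\to0$, $|u(\cdot,t)|\,dx\to|\mu|$ vaguely. Moreover, for $|x|\le R$ and $t\le T'<T$,
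\begin{equation}\label{V}
\int_0^t|u_x(x,s)|\,ds\le V(x,t):=\frac12\int_{[-R-1,R+1]}e^{-(x-y)^2/4t}\,d\kappa^0(y)+Ct.
\end{equation}
The constant $C=C(R,T',\rho)$ stays bounded along sequences as in Theorem \ref{main}(iii).
\end{lemma}

\pf{Proof.} Let $J=(-R-1,R+1)$, and let $\tilde\rho^0$ be the primitive of $\tilde\mu=1_J\mu$ that equals $\rho^0$ on $J$. The function $w=\rho-\Gamma_t*\tilde\rho^0$ tends to $0$ in $L^1(J)$ as $t\to0$. Extended by $0$ to $t\le0$, it solves the heat equation in $\mathcal D'(J\times(-\infty,T))$. It is therefore smooth. Its derivatives on $[-R,R]\times[0,T']$ are controlled by its $L^1$ norm on $J\times(0,T'')$, for any $T''\in(T',T)$. This norm stays bounded in the situation of Theorem \ref{main}(iii), because $\rho^0_n$ is then bounded in $BV_{loc}$ by (\ref{cond}).

Now $u=\Gamma_t*\tilde\mu+w_x$. The first claim follows from $|\Gamma_t*\tilde\mu|\le\Gamma_t*|\tilde\mu|$ and the lower semicontinuity of the total variation. The second follows from (\ref{cond}) and
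$$\int_0^t|\partial_x\Gamma_s(z)|\,ds\le\int_{|z|}^\infty\Gamma_t\le\frac12e^{-z^2/4t},$$
where the first inequality is an equality for $z\ne0$.\fin

Note that $V$ is continuous for $t>0$, and that $V(x,t)\to0$ as $(x,t)\to(x_0,0)$ if $\kappa^0$ is continuous at $x_0$.

\section{The approximate problem}\label{sec3}

We truncate $1/\kappa_x$ as in \cite{I}. We also cut off $u$ for large $|x|$, and add a source of mass in the cut-off region to preserve the lower bound on the gradient.

\begin{proposition}{\bf(Existence)}\label{exist}\\
Problem (\ref{hj}) has an admissible viscosity solution. For $|x|\le R$ and $0<t\le T'$, it satisfies
\begin{equation}\label{init}
|\kappa(x,t)-\kappa^0(x)|\le V(x,t).
\end{equation}
\end{proposition}

\pf{Proof. Step 1: the equation.} Let $t_n\downarrow0$ and $T_n\uparrow T$, with $0<t_n<T_n<T$. Take $\chi_n\in C_0^\infty(\R)$ equal to $1$ on $[-n-1,n+1]$. On $\R\times[t_n,T_n]$ set
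$$u_n=\chi_nu,\qquad G_n=\sqrt{u_n^2+n^{-2}},\qquad E_n=\partial_tG_n-\partial_x\Big(\frac{u_n\partial_xu_n}{G_n}\Big).$$
The function $E_n$ is bounded and has compact support. By Lemma \ref{identity}, $E_n\le0$ for $|x|\le n+1$. So there is a smooth function $F_n(x)$, vanishing on $[-n,n]$, whose derivative has compact support and satisfies $F_n'\ge E_n$.

Let $f_n$ be smooth and bounded with all its derivatives, with $f_n(p)=1/p$ for $p\ge1/n$. With $\gamma_n=u_n\partial_xu_n+F_nG_n$, we have
\begin{equation}\label{subsol}
\partial_tG_n\le(\gamma_nf_n(G_n))_x\quad\mbox{in }\R\times[t_n,T_n],\qquad\gamma_n=g\quad\mbox{for }|x|\le n.
\end{equation}

\pf{Step 2: the data.} After a translation, $\kappa^0$ is continuous at $0$. Subtract from $\kappa^0$ the primitive of $|\mu|$ that vanishes at $0$. By (\ref{cond}), the result $d$ is non-decreasing. Choose non-decreasing Lipschitz functions $d_n$ converging to $d$ at its continuity points, and set
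$$\kappa_n^0(x)=d_n(x)+\int_0^xG_n(z,t_n)\,dz.$$
By Lemma \ref{heatlem}, $\kappa_n^0\to\kappa^0$ at every continuity point of $\kappa^0$.

\pf{Step 3: the limit.} Proposition \ref{classical} and (\ref{subsol}) give a Lipschitz viscosity solution of
\begin{equation}\label{app}
\partial_t\kappa_n=\gamma_nf_n(\partial_x\kappa_n),\qquad\kappa_n(\cdot,t_n)=\kappa_n^0,
\end{equation}
with $\partial_x\kappa_n\ge G_n\ge1/n$. Every test function touching $\kappa_n$ from above or below then has $\phi_x\ge1/n$. Hence $\kappa_n$ is a viscosity solution of $\kappa_t\kappa_x=g$ in $(-n,n)\times(t_n,T_n)$. It is admissible there, since $\partial_x\kappa_n\ge|u|$ and $|\partial_t\kappa_n|=|g|/\partial_x\kappa_n\le|u_x|$ a.e.

By (\ref{V}), $|\kappa_n(x,t)-\kappa^0_n(x)|\le V(x,t)$ for large $n$, so Lemma \ref{compact} applies. For each $t$, the limit satisfies (\ref{init}) for all but countably many $x$. By right-continuity it does so for all $x\in[-R,R)$, and also at $x=R$, since the proof of (\ref{V}) works for $|x|\le R+\frac12$. The initial condition follows from (\ref{init}).\fin

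\section{Proof of Theorems \ref{main} and \ref{local}}\label{sec4}

\subsection{The test function}

Let $\psi$ and $\sigma$ be as in Theorem \ref{local}. We extend $\psi$ by $0$, so that $\psi^2\in C^1(\R\times[0,T))$. Fix $\delta>0$ and $T'<T$, and set
$$m(x,y,t)=\int_x^y\psi(z,t)^2dz-\sigma(t)-\delta,\qquad\Omega=\{(x,y,t):\ x<y,\ 0<t<T',\ m>0\}.$$
For $\lambda\ge0$ let $G_\lambda=\sqrt{u^2+\lambda^2\psi^4}$. On the open set $\Omega$ we define
\begin{equation}\label{D}
A(\lambda,x,y,t)=\int_x^yG_\lambda(z,t)\,dz-\lambda(\sigma(t)+\delta)-\delta\sqrt\lambda,\qquad D=\min_{\lambda\ge0}A.
\end{equation}

\begin{lemma}{\bf(Properties of $D$)}\label{kernel}\\
The minimum in (\ref{D}) is attained at a single $\lambda$, which is positive. The function $D$ belongs to $C^1(\Omega)$, and
\begin{equation}\label{Dbounds}
-\frac{\delta^2}{4m}\le D\le\int_x^y|u(z,t)|\,dz-\frac{\delta^2}{4m}.
\end{equation}
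Fix a point of $\Omega$ with $a\le x<y\le b$, and let $\lambda$ be its minimizer. For $z\in[a,b]$, set $q(z)=g(z,t)/G_\lambda(z,t)$ if $G_\lambda(z,t)>0$. Set $q(a)=|u_x(a,t)|$ if $u(a,t)=0$, and $q(b)=-|u_x(b,t)|$ if $u(b,t)=0$. Then
\begin{equation}\label{Dder}
D_x=-G_\lambda(x,t),\qquad D_y=G_\lambda(y,t),\qquad D_t\le q(y)-q(x).
\end{equation}
\end{lemma}

\pf{Proof.} Since $\lambda\psi^2\le G_\lambda\le|u|+\lambda\psi^2$, we have
$$\lambda m-\delta\sqrt\lambda\le A\le\int_x^y|u|+\lambda m-\delta\sqrt\lambda.$$
This gives (\ref{Dbounds}), and shows that $A\to\infty$ as $\lambda\to\infty$, locally uniformly in $\Omega$. The function $A$ is strictly convex in $\lambda$, and $D<\int_x^y|u|=A|_{\lambda=0}$. So the minimizer is unique and positive, and it depends continuously on $(x,y,t)$.

Clearly $A_x$ and $A_y$ are continuous. For $A_t$, note that the difference quotients of $G_\lambda$ in time are bounded by the time averages of the continuous function $|u_t|+\lambda|(\psi^2)_t|$. For fixed $(\lambda,t)$, this function vanishes at almost every $z$ where $G_\lambda=0$, because $u_t=u_{xx}=0$ a.e. on $\{u(\cdot,t)=0\}$. Hence, for almost every $z$, the derivative $\partial_tG_\lambda$ exists at $(\lambda,t)$ and is continuous there. By dominated convergence, $A_t$ exists and is continuous in all variables. The envelope theorem now shows that $D\in C^1(\Omega)$, and that $\nabla D=\nabla A$ at the minimizer.

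It remains to estimate $D_t=\int_x^y\partial_tG_\lambda\,dz-\lambda\sigma'(t)$. The function $q$ is continuous on $[a,b]$. This is clear except at an endpoint where $u$ vanishes, say $b$. If $u_x(b,t)=0$, use $|q|\le|u_x|$. Otherwise $\psi^2=O((b-z)^2)=o(|u|)$ and $uu_x<0$ as $z\uparrow b$, so that $q(z)\to-|u_x(b,t)|$. The endpoint $a$ is treated in the same way. Lemma \ref{identity} with $h=\lambda\psi^2$ gives
$$\partial_tG_\lambda\le q'+\lambda\big(2\psi\psi_t+\psi_x^2\big)^+\quad\mbox{on }(a,b).$$
Integrating over $(x,y)$ and using (\ref{sigma}) completes the proof.\fin

\subsection{Comparison of sub- and super-solutions}

\begin{proposition}\label{comp}
Let $k_1$ be an admissible sub-solution and $k_2$ an admissible super-solution, with
\begin{equation}\label{order}
\limsup_{t\to0}\big(k_1(x,t)-k_2(y,t)\big)\le0\quad\mbox{whenever }a<x<y<b.
\end{equation}
Then (\ref{shift}) holds for $k_1$ and $k_2$.
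\end{proposition}

\pf{Proof.} For $\eta>0$, define on $\Omega$
\begin{equation}\label{W}
W=k_1(x,t)-k_2(y,t)+D(x,y,t)-\frac\eta{T'-t}.
\end{equation}
We claim that $W\le0$. Suppose instead that $\sup W\in(0,+\infty]$.

\pf{Step 1: the supremum is attained.} By (A1), the function
$$Z(x,y,t)=k_1(x,t)-k_2(y,t)+\int_x^y|u(z,t)|\,dz$$
is non-decreasing in $x$ and non-increasing in $y$. Replacing $(x,y)$ by $(\max(x,a),\min(y,b))$ changes neither $m$ nor $D-\int_x^y|u|$, so it does not decrease $W$. We can thus take a maximizing sequence with $a\le x_n<y_n\le b$ and $(x_n,y_n,t_n)\to(\bar x,\bar y,\bar t)$. Since $\int_{x_n}^{y_n}\psi^2>\delta$, we have $\bar x<\bar y$. By (\ref{Dbounds}),
\begin{equation}\label{WZ}
W\le Z-\frac{\delta^2}{4m}-\frac\eta{T'-t}.
\end{equation}

Suppose that $\bar t=0$. For any $\bar x<x'<y'<\bar y$, condition (\ref{order}) and Lemma \ref{heatlem} give
$$\sup W\le\limsup_nZ(x',y',t_n)\le|\mu|([x',y']).$$
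The right side can be made arbitrarily small, which is a contradiction. So $\bar t>0$, and $Z$ is bounded along the sequence. Then (\ref{WZ}) forces $\bar t<T'$ and $m(\bar x,\bar y,\bar t)>0$. By upper semicontinuity, $W$ attains its maximum over the open set $\Omega$ at $(\bar x,\bar y,\bar t)$.

\pf{Step 2: the contradiction.} Apply Lemma \ref{doubling} with $\Phi=-D+\eta/(T'-t)$. By (\ref{Dder}), $\Phi_x=G_\lambda(\bar x,\bar t)$ and $-\Phi_y=G_\lambda(\bar y,\bar t)$. The first number vanishes only if $\bar x=a$ and $u(a,\bar t)=0$. The second vanishes only if $\bar y=b$ and $u(b,\bar t)=0$. In every case we may choose $q_1=q(\bar x)$ and $q_2=q(\bar y)$. Hence
\begin{equation}\label{contra}
-D_t+\frac\eta{(T'-\bar t)^2}\le q(\bar x)-q(\bar y),
\end{equation}
which contradicts the last inequality in (\ref{Dder}).

\pf{Step 3: conclusion.} Let $\int_x^y\psi^2>\sigma(t)$, and take $T'>t$. Then $(x,y,t)\in\Omega$ for small $\delta$. From $W\le0$ and (\ref{Dbounds}),
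$$k_1(x,t)-k_2(y,t)\le\frac{\delta^2}{4m}+\frac\eta{T'-t}.$$
Let $\delta,\eta\to0$.\fin

\subsection{Proofs of the theorems}

\pf{Proof of Theorem \ref{local}.} Given $a<x<y<b$, choose $z\in(x,y)$ at which $\kappa_1^0$ and $\kappa_2^0$ are both continuous. Monotonicity in $x$ and the initial condition give
$$\limsup_{t\to0}\kappa_1^*(x,t)\le\kappa_1^0(z)\le\kappa_2^0(z)\le\liminf_{t\to0}(\kappa_2)_*(y,t).$$
So Proposition \ref{comp} applies to $\kappa_1^*$ and $(\kappa_2)_*$, and gives (\ref{shift}).

If the data are ordered on $\R$, take $\psi=\cos(x/R)$ on $[-\pi R/2,\pi R/2]$. Then $\sigma(t)=\pi t/(2R)$. Letting $R\to\infty$, we get $\kappa_1(x,t)\le\kappa_2(y,t)$ for all $x<y$. Finally let $y\downarrow x$.\fin

\pf{Proof of Theorem \ref{main}.} Part (i) follows from Proposition \ref{exist} and Theorem \ref{local}.

For (ii), observe that the preceding proof used only (A1), the initial condition, and the admissibility of $\kappa_1^*$ and $(\kappa_2)_*$. Lemma \ref{flux} provides the latter. Now let $\rho=\Gamma_t*\rho^0$. Then $u(\cdot,t)$ extends to an entire function, and
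$$u(i\xi,t)=(4\pi t)^{-1/2}e^{\xi^2/4t}\int e^{i\xi y/2t}e^{-y^2/4t}\,d\mu(y).$$
By injectivity of the Fourier transform, $u(\cdot,t)\equiv0$ only if $\mu=0$.

For (iii), interior estimates give $\rho_n\to\rho$ in $C^1_{loc}(Q_T)$. By uniqueness, each $\kappa_n$ satisfies (\ref{init}) with its own data, and with a common constant $C$. Since $d\kappa_n^0\to d\kappa^0$ vaguely, every limit given by Lemma \ref{compact} satisfies a bound of the form (\ref{init}) for $|x|<R$. It is thus an admissible solution of (\ref{hj}), and it equals $\kappa$.\fin

\pf{Proof of Corollary \ref{cor}.} Non-negativity is (A1). Vague continuity follows from (A2) and (\ref{init}).

On each compact rectangle, $\kappa+Ct$ is non-decreasing in both variables for large $C$. So $\kappa$ is differentiable a.e., by \cite{CC}. At a point of differentiability, $\kappa^*$ and $\kappa_*$ are differentiable with the same value and gradient. They can be touched there by $C^1$ functions from above and from below, respectively. Hence $\kappa_t\,(\kappa_x)_{ac}=g$ a.e. Almost everywhere on $\{(\kappa_x)_{ac}=0\}$ we have $u=0$, thus $u_x=0$, and $\kappa_t=0$ by (A2). Altogether,
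$$\Big(\frac{\kappa\pm\rho}2\Big)_t=\pm\frac{\theta^\pm_{ac}}{\theta^+_{ac}+\theta^-_{ac}}\,u_x\quad\mbox{a.e. in }Q_T.$$
This also holds in the sense of distributions, since $\kappa$ is locally Lipschitz in $t$. Differentiating in $x$ gives (\ref{gcz}).\fin

\section{Proof of Theorem \ref{reg}}\label{sec5}

\subsection{The singular part}

Let $\kappa_n$ be the solutions of (\ref{app}), and set $\theta_n=\partial_x\kappa_n$ and $\theta=\kappa_x$. Fix $0\le\varphi\in C_0^\infty(\R)$ and an open interval $I\subset\subset(0,T)$. Let $\ell\ge1$ be an upper bound for $|u|$ on ${\rm supp}\,\varphi\times I$. For large $n$, Kru\v zkov's inequality near this set reads
$$\partial_t(\theta_n-\ell)^+\le\partial_x\Big[1_{\{\theta_n>\ell\}}\,g\Big(\frac1{\theta_n}-\frac1\ell\Big)\Big]+1_{\{\theta_n>\ell\}}\frac{g_x}\ell.$$
Moreover $(\theta_n-\ell)^+\le\theta_n-|u|$ on that set. So, for almost all $s<t$ in $I$,
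\begin{equation}\label{kru}
\int\varphi\,(\theta_n(t)-\ell)^+dx\le\int\varphi\,(\theta_n(s)-|u(s)|)\,dx+\frac C\ell,
\end{equation}
with $C$ independent of $n$ and $\ell$.

For vague convergence, the left side is lower semicontinuous in $\theta_n(t)$ and the right side is continuous in $\theta_n(s)$. Hence (\ref{kru}) holds for all $s<t$ in $I$, and it passes to the limit $n\to\infty$. Since $(\theta(t)-\ell\,dx)^+\ge\theta_s(t)$, letting $\ell\to\infty$ gives
$$\theta_s(t)\le\theta(s)-|u(\cdot,s)|\,dx\qquad\mbox{for }0<s<t<T.$$
By Lemma \ref{heatlem}, the right side tends vaguely to $\kappa^0_x-|\mu|=2\min(\theta_0^+,\theta_0^-)$ as $s\to0$. As $\rho$ is smooth, $\theta^+(t)$ and $\theta^-(t)$ both have singular part $\frac12\theta_s(t)$. This proves the first claim of (i).

If $\kappa^0$ is continuous, then $\theta(t)$ has no atom. By (A2), $\kappa$ is continuous in $Q_T$. By (\ref{init}), it is continuous up to $t=0$.\fin

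\subsection{Gradient estimates}

We use a two-point argument in the spirit of \cite[Remark 4.1]{I}, started at a positive time. We may assume $L>0$. We have $|u|\le L$ and
$$N(t):=\|u_x(\cdot,t)\|_\infty\le L\|\partial_x\Gamma_t\|_{L^1}=\frac L{\sqrt{\pi t}},$$
and $N$ is continuous for $t>0$. By (A2), $|\kappa-\kappa^0|\le2L\sqrt{t/\pi}$. Fix $0<t_0<T'<T$, and set
$$h(t)^2=L^2+2\int_{t_0}^tN^2,\qquad S=\sqrt{u^2+h^2},\qquad c_0=4L\sqrt{t_0/\pi}.$$
By the equality in (\ref{id}), for $t\ge t_0$,
\begin{equation}\label{super}
S_t-(g/S)_x\ge(hh'-u_x^2)/S\ge0.
\end{equation}
We claim that
\begin{equation}\label{twopoint}
\kappa(x,t)-\kappa(y,t)\le c_0+\int_y^xS(z,t)\,dz\qquad\mbox{for }y\le x,\ t\ge t_0.
\end{equation}
On $\{y\le x,\ t_0\le t<T'\}$, consider the continuous function
$$\kappa(x,t)-\kappa(y,t)-c_0-\int_y^xS\,dz-\delta\Big(\sqrt{1+x^2}+\sqrt{1+y^2}\Big)-\frac\eta{T'-t}.$$
Since $S\ge L$, it tends to $-\infty$ at infinity and as $t\to T'$. It is negative for $t=t_0$ and for $x=y$. If it is positive somewhere, it therefore has an interior maximum. For $\delta<L/2$, Lemma \ref{doubling} gives at that point
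$$\int_y^xS_t\,dz+\frac\eta{T'^2}\le\frac gS(x,t)-\frac gS(y,t)+C\delta.$$
Here $C$ depends only on $L$ and $t_0$, because $g$ is bounded for $t\ge t_0$. For small $\delta$ this contradicts (\ref{super}). Letting $\delta\to0$ and then $\eta\to0$ proves (\ref{twopoint}).

If $\int_0^tN^2<\infty$, letting $t_0\to0$ gives (\ref{lip}). To prove (\ref{loglip}) for $t>r^2$, take $t_0=r^2$. Then
$$c_0=\frac{4Lr}{\sqrt\pi},\qquad S\le L\left(\sqrt2+\sqrt{\frac2\pi\log\frac t{r^2}}\right),$$
and $4/\sqrt\pi+\sqrt2<4$. For $t\le r^2$, the increment is at most $Lr+4L\sqrt{t/\pi}\le4Lr$. This proves (ii).\fin

\subsection{Optimality}

For the data of (iii), we may take $T=\infty$. These data are invariant under parabolic scaling and under (\ref{refl}). By uniqueness, $\kappa(x,t)=\sqrt t\,K(\xi)$ with $\xi=x/\sqrt t$ and $K$ odd. By (i), $K$ is locally absolutely continuous. Also $u=U(\xi)$ with $U(\xi)={\rm erf}(\xi/2)$, so that $UU'=\xi/\pi+O(\xi^3)$.

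At points of differentiability, the equation reads
$$(K-\xi K')K'=2UU'.$$
For $\xi>0$ the right side is positive. Hence $0<K'<P$, where $P=K/\xi$. It follows that
$$-\frac12(P^2)'=\frac{P\,(K-\xi K')}{\xi^2}\ge\frac{2UU'}{\xi^2}\quad\mbox{for a.e. }\xi>0.$$
Integration over $(\xi,1)$ gives $P(\xi)^2\ge\frac4\pi\log\frac1\xi-O(1)$ as $\xi\to0$. Since $\kappa(r,t)-\kappa(0,t)=rP(r/\sqrt t)$, this is the required lower bound. The upper bound is (\ref{loglip}) with $L=1$.\fin

\section{Problem without gradient constraints}\label{sec6}

\pf{Proof of Theorem \ref{free}.} The admissible solution is continuous by Theorem \ref{reg}(i). As in Lemma \ref{heatlem}, it satisfies
$$|\kappa(x,t)-\kappa^0(x)|\le\frac12\int_\R e^{-(x-y)^2/4t}\,d|\mu|(y).$$
Since $\mu$ is finite, (\ref{infty}) follows. Now let $k_1,k_2$ be two continuous solutions satisfying (\ref{infty}). We show that $k_1\le k_2$.

\pf{Step 1: the test function.} Take $\psi(x)=e^{-x^2/R^2}$ on the whole line, and $\sigma(t)=t\int_\R\psi_x^2$, which is $O(t/R)$. Define $m$, $\Omega$, $D$ and $W$ as in Section \ref{sec4}, but now allow $x=-\infty$ and $y=+\infty$.

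On a compact time interval $[t_1,t_2]\subset(0,T)$, the function $|u|+|u_t|$ is bounded by $C\,\Gamma_{2t_2}*|\mu|\in L^1(\R)$. Moreover $u_x\to0$ as $|x|\to\infty$. So the proof of Lemma \ref{kernel} applies, with $q(\pm\infty)=0$. It shows that $D$ is continuous on $\Omega$, is $C^1$ in its finite variables, and satisfies (\ref{Dbounds}) and (\ref{Dder}). Here $G_\lambda>0$ on all of $\R$.

\pf{Step 2: existence of a maximum.} On $\Omega$ we have $\int_x^y\psi^2>\delta$, so $x$ is bounded above and $y$ is bounded below. By (\ref{infty}), $k_1(x,t)-k_2(y,t)$ extends continuously, with values in $[-\infty,+\infty)$, to the compact closure of $\Omega$ in $[-\infty,+\infty]^2\times[0,T']$. Since $\int_\R|u|\le|\mu|(\R)$, the function $Z$ is bounded above.

Suppose that $\sup W>0$, and let a maximizing sequence converge to $(\bar x,\bar y,\bar t)$. Recall that $|u|\le\Gamma_t*|\mu|$, and that $|\mu|$ is finite and has no atom. If $\bar t=0$, then (\ref{cond}) gives
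$$\sup W\le\kappa^0(\bar x)-\kappa^0(\bar y)+|\mu|((\bar x,\bar y))\le0.$$
So $\bar t>0$. By (\ref{WZ}), the point $(\bar x,\bar y,\bar t)$ lies in $\Omega$ and maximizes $W$.

\pf{Step 3: conclusion.} We check that (\ref{contra}) holds. If $\bar x$ and $\bar y$ are finite, this is Lemma \ref{doubling}; admissibility is not needed since $G_\lambda>0$. If only $\bar y$ is infinite, then $k_2(+\infty,\cdot)$ is a finite constant, and (\ref{contra}) is the sub-solution inequality for $k_1$. If only $\bar x$ is infinite, it is the super-solution inequality for $k_2$. If both are infinite, both sides of (\ref{contra}) vanish.

In all cases (\ref{Dder}) is contradicted. Thus $W\le0$, and letting $\delta,\eta\to0$ gives $k_1(x,t)\le k_2(y,t)$ whenever $\int_x^y\psi^2>\sigma(t)$. Let $R\to\infty$, and then $y\downarrow x$.\fin

\section{Appendix: Proofs of Lemmas \ref{flux} and \ref{doubling}}

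\pf{Proof of Lemma \ref{flux}.} By (\ref{refl}), it suffices to treat a sub-solution $k$. Fix $x_0\in\R$, $r>0$ and $0<s<t<t'<T$. Each $u(\cdot,\tau)$ is analytic and not identically zero. By (A1) and compactness, there is $c>0$ such that
$$k(x_0,\tau)-k(x_0-r,\tau)\ge\int_{x_0-r}^{x_0}|u(z,\tau)|\,dz\ge c\qquad\mbox{for }\tau\in[s,t'].$$
Set $\zeta_n(x)=\frac1ne^{n(x-x_0)}$ and $M(\tau)=\max_{|x-x_0|\le r}|u_x(x,\tau)|$. For $\eta>0$, maximize
$$k(x,\tau)-\zeta_n(x)-\int_s^\tau M-\frac\eta{t'-\tau}\qquad\mbox{over }[x_0-r,x_0+r]\times[s,t').$$
For large $n$, comparison with the value at $(x_0,\tau)$ shows that the maximum is not attained at $x=x_0\pm r$.

Suppose it is attained at some $\tau>s$. Then (A1) gives $\zeta_n'(x)\ge|u(x,\tau)|$. Since $\zeta_n'>0$, the sub-solution inequality yields
$$M(\tau)+\frac\eta{(t'-\tau)^2}\le\frac{uu_x}{\zeta_n'}\le M(\tau),$$
which is impossible. So the maximum is attained at $\tau=s$. Letting $\eta\to0$, we obtain
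$$k(x_0,t)-\frac1n-\int_s^tM\le\max_{|x-x_0|\le r}\big(k(x,s)-\zeta_n(x)\big).$$
The function $k(\cdot,s)$ is non-decreasing and upper semicontinuous, so the right side tends to $k(x_0,s)$ as $n\to\infty$. Letting $r\to0$ gives (\ref{onesided}).\fin

\pf{Proof of Lemma \ref{doubling}.} This is the standard doubling of the time variable, see \cite{CIL}. Adding a quadratic term to $\Phi$, we may assume that the maximum is strict. Then
$$k_1(x',t')-k_2(y',s')-\Phi(x',y',t')-n(t'-s')^2$$
has local maximum points $(x_n,y_n,t_n,s_n)\to(x,y,t,t)$. Set $\alpha_n=2n(t_n-s_n)$. A test function with gradient $(\Phi_x,\Phi_t+\alpha_n)$ touches $k_1$ from above at $(x_n,t_n)$. Another, with gradient $(-\Phi_y,\alpha_n)$, touches $k_2$ from below at $(y_n,s_n)$.

If $\Phi_x(x,y,t)>0$, the sub-solution inequality gives $\Phi_t+\alpha_n\le g(x_n,t_n)/\Phi_x$ for large $n$. If $k_1$ is admissible, (\ref{onesided}) applied to times just before $t_n$ gives $\Phi_t+\alpha_n\le|u_x(x_n,t_n)|$. For either choice, $\Phi_t+\alpha_n\le q_1+o(1)$. In the same way $\alpha_n\ge q_2-o(1)$. Subtract and let $n\to\infty$.\fin

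\end{document}
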